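# Cylinder shears connect the origamis in every component of every Abelian stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two origamis with the same number of squares are related by cylinder shears if and only if they lie in the same connected component of a stratum of Abelian differentials. This is the whole Abelian case of a conjecture stated by Delecroix and Legrand-Duchesne, who proved it for the hyperelliptic components.

## 1. Introduction

An *origami*, or Abelian square-tiled surface, is a connected surface made of unit squares glued by translations. A *row* or *column* is a horizontal or vertical cycle of squares. A *shear* cuts along the core curve of one row or column and reglues with a unit shift.

A shear can be performed continuously, so it preserves the connected component of the stratum. Delecroix and Legrand-Duchesne [DL, Conjecture 1.4], extending [B+, Conjecture 4], conjecture the converse for Abelian and quadratic square-tiled surfaces of a given profile. The best results I know are theirs:

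- the Abelian hyperelliptic components, where O(g) powers of shears suffice in genus g [DL, Theorem 1.6];
- a family of genus-zero quadratic profiles [DL, Theorem 1.7], extending [CFZ].

**Theorem 1.** *Two origamis with the same number of squares are related by shears if and only if they lie in the same connected component of a stratum.*

The theorem has no restriction on the genus, the zeros or the number of squares. It is new for all non-hyperelliptic components. I do not treat quadratic surfaces, and I claim no new diameter bound.

The proof marks a segment and uses only shears avoiding it. Such shears can put the segment inside a one-square cylinder, unless the surface splits into smaller marked surfaces. Removing that square leaves a smaller marked surface, so marked surfaces can be classified by induction.

The fusion of Lemma 2 adapts the fusion paths of [DL]. The exchanges of Lemma 5 are length-constrained relatives of Fickenscher's switch moves [F]. Removing handles is an idea from [KZ], and products of reversed blocks appear in [Z].

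### Conventions

Every corner of a square is a *vertex*. A vertex of angle 2π(k+1) has *order* k. It is *regular* if k=0 and a *zero* otherwise. Components refer to strata without marked points. We call an origami *hyperelliptic* if it has genus one or lies in a hyperelliptic component.

We use these facts from Kontsevich and Zorich [KZ].

- If all orders are even, the *spin parity* Σ(ind aᵢ+1)(ind bᵢ+1) mod 2, computed on a symplectic basis of curves, is constant on components.
- The hyperelliptic component of H(2g−2) has parity g(g+1)/2 mod 2.
- In genus at most 3, a component is determined by its stratum and, when defined, its parity. In genus 2 every component is hyperelliptic.

## 2. Rooted origamis

### 2.1 Permutations

In any rational direction, the lines through the vertices cut an origami into strips, and each strip can be sheared by the primitive vector of that direction. Such a move is a product of ordinary shears. Indeed, shearing all rows and shearing all columns generate the action of SL₂(ℤ).

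A *root* is an oriented segment between vertices with no vertex in its interior. For rooted origamis, let ≡ be the equivalence generated by SL₂(ℤ) and by shears of strips whose core misses the root.

A *permutation* w=(T / B) is a pair of orderings of a finite alphabet, up to renaming. Its *size* |w| is the number of letters. It represents a row of squares with top sides T and bottom sides B. The two vertical ends are glued together and form the root, pointing up. Forgetting the root gives the origami cl(w).

In formulas, a symbol for a permutation stands for its top word on top and its bottom word below. Define

uv = (u v / u v),  u⊖v = (u v / v u),  α(w) = w⊖1,

where 1 is the one-letter permutation. The *path* Pₖ is 1⊖⋯⊖1 with k terms. Put E=P₂, F=P₃ and G=P₄.

Every permutation is uniquely a product of *primes*, that is, irreducible permutations. These are the connected components of its inversion graph.

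Let w* be w rotated by π. Then (uv)\*=v\*u\* and (u⊖v)\*=u\*⊖v\*. Rotation and the two *reflections*, top–bottom and left–right, respect ≡.

A *block* is a set of letters that is consecutive on both the top and the bottom of a row. Geometrically, it is a rooted origami inserted along a slit after applying a matrix that matches the root with the slit. Two such matrices differ by shears parallel to the root, and shears avoiding the root survive insertion. Hence **a block may be replaced by an equivalent one**.

Root cl(ew) at its horizontal edge e, pointing right. This is the unit torus with root (1,0) and with w inserted along (0,1). Sending these two vectors to (0,1) and (−1,±1) gives

(cl(ew), e) ≡ α(w) ≡ 1⊖w*.  (1)

Thus αʲ(w) ≡ Pᵢ⊖w⊖Pⱼ₋ᵢ for even i≤j. For odd i the same holds with w* on the right.

### 2.2 Fusion and peeling

Up to horizontal shears, an origami is described by its *diagram*: the list of its rows, each with a cyclic top word and a cyclic bottom word. The root will be either a letter or the vertical end of one row. In the second case that row has linear words. Note that cl(u⊖v) and cl(uv) have the same diagram.

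**Lemma 2 (fusion).** *Let (fᵢTᵢ / fᵢ₋₁Bᵢ), i∈ℤ/k, be distinct rows, where no fᵢ is the root. Replacing them by*

(f₁T₁ f₂T₂ ⋯ fₖTₖ / fₖB₁ f₁B₂ ⋯ fₖ₋₁Bₖ)

*preserves the equivalence class. If the first row is linear, the other words are inserted before its top letter f₁ and its bottom letter fₖ.*

*Proof.* Shear each row until fᵢ lies above fᵢ₋₁. For a linear row use SL₂(ℤ) instead, making the segment between these letters inside the rectangle vertical. The resulting k squares form a column avoiding the root. Shear it once. ∎

The directed graph with rows as vertices and letters as edges is connected and Eulerian. So every origami can be sheared to one with a single row.

There is also a metric version. Suppose a list of rows admits positive real letter lengths for which each top is as long as the corresponding bottom. It then defines a connected family of translation surfaces. Fusion preserves the component of this family: take all heights equal to 1, align the left ends of the fᵢ, and twist by 1 along a closed vertical curve just to their right.

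A prime p≠1 has a *suspension* [V]. This is a polygon whose upper and lower broken lines have common endpoints and are labelled by the two words of p. The component S(p) of the resulting surface depends only on p. It is unchanged by doubling a letter. It is also unchanged by *Rauzy moves* [V; KZ, Appendix]:

> If one word begins with a, cyclically rotate the part of the other word before a. If one word ends with a, cyclically rotate the part of the other word after a.

Both S(w⊖1) and S(1⊖w) contain cl(w).

**Lemma 3 (peeling).** *Every prime p≠1 is equivalent to some α(w) with cl(w)∈S(p).*

*Proof.* Take a suspension whose sides all have horizontal length 1. Its vertical cylinder diagram is the column diagram of p with the root letter e deleted. The vertical lengths give a positive circulation on this connected directed graph, so the graph is strongly connected.

We can therefore fuse all columns of p without using e. After a quarter turn we obtain (cl(ew),e). The same fusions on the suspension give cl(w). ∎

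A *chain of length ℓ* is a skew sum 1^{t₁}⊖⋯⊖1^{t_ℓ} with all tᵢ≥1. Its number of *extra letters* is its size minus ℓ.

A one-row torus has equal cyclic words, so Lemma 3 gives 1ᵃ⊖1ᵇ≡α(1^{a+b−1}). Hence chains of equal length and size are equivalent. The symbols h and h′ always denote chains of length at least 2.

**Lemma 4.** *In a one-row diagram, contract each maximal run of letters that are consecutive, in the same order, in both words. The origami is hyperelliptic if and only if the two cyclic words are then reverses of each other.*

*Proof.* Genus one is clear. In genus g≥2 the runs are the horizontal saddle connections.

In a hyperelliptic component, the involution rotates the cylinder and has 2g+2 fixed points. Two lie on the core, and a zero is fixed only if it is the only zero. The remaining 2g−1 or 2g fixed points must be the midpoints of all the saddle connections, so the words are reversed. Conversely, reversed words give such an involution. ∎

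In particular, cl(p₁⋯pᵣ) is not hyperelliptic if at least three prime factors remain after merging cyclically adjacent factors 1.

### 2.3 Hidden blocks and exchanges

Suppose that mf occurs on a top and fm on a bottom, where f is a letter and m is a permutation. By Lemma 3 we may write m≡(g₁⊖U₁)⋯(gₖ⊖Uₖ).

To *hide* m means to delete it, rename the bottom f as gₖ, and add the rows (gᵢUᵢ / gᵢ₋₁Uᵢ), where g₀=f. We keep writing m in its old places but count it with length 0. Fusing through the added rows shows two things.

- If mf and fm lie in one row, hiding m preserves the equivalence class.
- The formula for fusing two rows remains literally true when one of the two fusion letters is f. Afterwards m is no longer hidden.

By reflection, the same holds with fm on top and mf below. So a prime block can be counted with length 1. A path Pₖ with k≥2 can also be counted with length 2.

An *exchange* is the following operation on a one-row diagram, where x, z, y are letters other than the root:

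(x K z L y M / x K′ z L′ y M′) ⟶ (z L x K y M / z L′ x K′ y M′).

It is *balanced* if |KzL|=|M′|, possibly after hiding blocks that neither contain nor are attached to x or y. Up to renaming, a reflected exchange is again an exchange.

**Lemma 5.** *Every exchange preserves the component. A balanced exchange preserves the rooted equivalence class.*

*Proof.* The two sides are the fusions of the rows (xKzL / yM′) and (yM / xK′zL′), along x,y and along z,y respectively. These rows admit positive real lengths, by adjusting x or y. They admit unit lengths when the exchange is balanced. ∎

An exchange on (cl(ew),e) induces one on cl(w), so it also preserves the component of cl(w).

The *offset* d(y) of a letter in a permutation is the number of letters before y in both words, minus the number after y in both words. Hidden letters are not counted. Skew sums do not change offsets. In cl(uMvM′), with x in u and y in v, balance means

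d(y)−d(x)=|M′|−|M|,  (2)

where the offsets are taken in v and u.

### 2.4 The signature

Put e in front of both words of w. Let θ(a) be the bottom predecessor of the top successor of a. Thus θ turns once around the right endpoint of a.

Iterating θ gives two *tracks*. The first starts at θ(e), and the second starts at the last bottom letter. Each stops at the last top letter or just before reaching e. There are two *types*.

- **∥(a,b).** The first track ends at the last top letter, and the tracks have a and b letters. The root joins distinct vertices of angles 2πa and 2πb.
- **∘(a,b).** The first track returns to e, and the tracks have a and b+1 letters. The root is a loop with side angles (2a+1)π and (2b+1)π.

We call a and b the *weights*. The remaining cycles of θ are the *inner vertices*. A cycle of length k+1 is a vertex of order k. A prime other than 1 has positive weights.

Following the tracks gives these rules:

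- α sends ∥(a,b) to ∘(a,b), and ∘(a,b) to ∥(a+1,b+1);
- ∥(a,b)·∥(c,d)=∥(a+c,b+d);
- ∥(a,b)·∘(c,d)=∘(a+b+c,d) and ∘(a,b)·∥(c,d)=∘(a,b+c+d);
- ∘(a,b)·∘(c,d)=∘(a,d), with one new inner vertex of order b+c.

Chains of length 2c and 2c+1 have types ∥(c,c) and ∘(c,c). An exchange changes the top and bottom successor maps by the same 3-cycle, so **exchanges preserve θ**.

If all inner orders are even, define the *parity* φ(w). For type ∘ it is the spin parity of cl(w), and for type ∥ it is that of cl(1w).

The *signature* of w consists of its type, weights, inner orders (including 0) and, when defined, its parity. It is invariant under ≡.

**Lemma 6.**

1. *If v has type ∥(c,d), r has type ∘(a,b), and their parities are defined, then φ(vr)=φ(v)+φ(r)+1+ac.*
2. *The signatures of w and α(w) determine each other. They also determine the stratum and spin parity of cl(w).*
3. *If cl(1w) has only even orders, its spin parity is φ(w).*
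4. *The origami cl(P₂ₐ₊₁P₂cP₂d), with its factors in any order, has parity g(g+1)/2+cd, where g=a+c+d+1.*

*Proof.* Cut cl(vr) along the two edges separating v from r. Choose a maximal symplectic family of curves inside each part. Let Aᵥ and Aᵣ be their contributions to the parity.

Complete the basis with two curves. One is parallel to the left boundary of r and has index ±a. The other crosses r and then follows the boundary of v around its upper vertex. This last portion adds c to its index. Hence

φ(vr)=Aᵥ+φ(r)+(a+1)c.

Taking r=1 gives Aᵥ=φ(v)+1+c, which proves (1). The same curves prove (3). They also show that cl(v) has parity Aᵥ=φ(v) when c is odd.

By definition φ(α(v))=φ(v). Since cl(1α(r)) and cl(Er) have the same diagram, φ(α(r))=φ(r)+a. This proves (2).

For (4), apply (1) twice, using φ(P₂c)=φ(P₂c₊₁)=(c+1)(c+2)/2. ∎

## 3. Reducing the number of factors

Call a permutation *reduced* if it has one of the forms

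1ʳ, q, 1q, q1, 1q1, hh′,

where q≠1 is prime.

**Lemma 7.** *For every nonempty w there is a reduced w′ such that α(w)≡α(w′) and cl(w), cl(w′) lie in one component. If w has no regular inner vertex, this uses only balanced exchanges on cl(ew) and equivalences of w.*

Iterating, every prime other than 1 is equivalent to a chain or to a *standard form*

αʲ(u), with j≥1 and u∈{1q, q1, 1q1, hh′}.

*Proof.* We use induction on |w|, so standard forms are available for the proper factors of w.

**Step 1. A prime not equivalent to a path has a form with a letter of offset 1.** By reflection, it then also has a form with a letter of offset −1.

A chain with extra letters has the form 1²⊖R, which has such a letter. If u=u₁u₂ has two factors, count u₁ with length 1, write u₂≡y⊖U, and take y.

For u=1q1, write q≡1⊖T and use

Π_T := (z y c T d / c d z T y) ≡ α(1q1),  (3)

in which d(y)=1. To verify (3), view T as inserted along the vertical edge t₃ of (zycd / cdzy). Here the vertical edges are e,t₁,t₂,t₃ from left to right. The columns are (e t₂ / t₁t₃) and (t₁t₃ / t₂e). Fusing them along t₂,t₁ gives cl(e t₁t₃t₂), with T inserted along t₃. This is α(1q1) by (1).

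Now let w=p₁⋯pᵣ be a non-reduced prime factorisation. It suffices to decrease r. Regard e as a factor p₀, and take indices modulo r+1.

**Step 2. The basic move for r≥3.** Let i, l, j be distinct nonzero indices with l adjacent to i. After a reflection, l=i+1. Write

pᵢ=x⊖A, pₗ=m⊖z, pⱼ=(C₁yC₂ / C₁′yC₂′).

Let M be the product of the factors between l and j, and M′ the product of those between j and i. The exchange gives

(z M C₁ x A m y C₂ M′ / A z m M C₁′ x y C₂′ M′).

Cut this at e, which lies in M or M′. The inversions inside pⱼ and inside the uninvolved factors persist. Moreover, x has the same inversions with pⱼ∖{y} as y has.

If e is in M′, then A and m are inverted with x and with M. If e is in M, then A and m are inverted with y, and m is inverted with z. Therefore

(∗) r decreases if pⱼ≠1, or if pₗ≠1 and M is nonempty.

It remains to satisfy (2). Unless stated otherwise, we take d(y)=0 and count each factor other than pᵢ and pⱼ with length 1.

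*Suppose r=2k−1.* Indices differing by k satisfy (2). If some pⱼ≠1 has j≠k, take i=j+k and apply (∗). Otherwise only pₖ differs from 1. Then k≥3 because w is not reduced, and we take (i,l,j)=(k−1,k,r).

*Suppose r≥4 is even and some pⱼ is not equivalent to a path.* Choose a nonzero index i among j±r/2, and use Step 1.

*Suppose r≥6 is even and all factors are paths.* Choose pₗ≠1 and count it with length 2. One of the pairs

(i,j)=(l−1, l−1+r/2), (i,j)=(l+1, l+1−r/2)

has both indices nonzero, and (∗) applies to it.

*Suppose r=4 and all factors are paths.* If p₂≠1, count it with length 2. One of the triples (1,2,3), (3,2,1), (3,4,1) then works, unless w=1P11. Up to reflection, the remaining words are

P11P′, P111, 1P11,

where P and P′ are paths other than 1.

**Step 3. These three words.** Write P=p⊖Z and P′=c⊖U. Count Z with length 1 and hide U. Consider the two rows

(p Z f / a b U c), (a b c U / f Z p).

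Root this diagram at the vertical end of the first row. Fusion along f,a gives α(P11P′). Fusion along p,c gives

(c U a b p Z f / a b U p f Z c) = 1⊖((U⊖1²)·1·(Z⊖1)).

By (1), this reduces P11P′ to three factors.

Now take U empty, and shear the column whose squares have tops p,c,f,a. The result is the single row

(c p Z a b f / p a b f Z c).

With the same root, this shows α(P111)≡1⊖(1·(Z⊖1³)).

Finally, root at the letter b instead. The last row becomes α(1·(1²⊖Z)·1), while fusing the two original rows along f,c gives α(1P11).

In all three cases r decreases. Up to equivalence, cl(w) changes only in which letters are doubled. These cases require a regular inner vertex.

**Step 4. The case r=2.** Both factors differ from 1, and after a reflection p₂ is not equivalent to a chain. Write p₁=x⊖A.

By its standard form, p₂ is equivalent to S⊖((m⊖z)(y⊖U))⊖R with U nonempty, or to Π_T⊖R. Hiding m, we have d(y)=1, so the exchange is balanced. It gives, respectively,

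(z x A S m y U R / A z m U x R y S),  (4)

(z x A y c T d R / A z T x R c d y).

Since A, U and T are nonempty, both inversion graphs are connected. ∎

The same exchange turns (x⊖A)((zy)⊖R) into (1²⊖A)(1⊖R). Thus **in α(hh′), extra letters can be moved between the two chains**.

## 4. The rooted classification

**Theorem 8.** *Let w and w′ have the same signature. Then α(w)≡α(w′) in each of these cases:*

*(a) cl(w) and cl(w′) are hyperelliptic, and the type is not ∥(c,c) with c≥2;*

*(b) neither cl(w) nor cl(w′) is hyperelliptic.*

Call a prime *exceptional* if it is equivalent to some α(w) with cl(w) hyperelliptic. Call it *generic* if it is equivalent to some α(w) with cl(w) not hyperelliptic. By Lemma 3, either property can be established by computing S(p).

Every exceptional prime is equivalent to one of

h, α(hh′), αʲ(1h), αʲ(h1), αʲ(1h1), with j=1,2.  (5)

To see this, take w reduced. If w is not a prime other than 1, Lemma 4 shows that it is 1ʳ, hh′, 1h, h1 or 1h1. Otherwise write w≡α(v) with v reduced. Then cl(1v) is hyperelliptic, so v is 1ʳ, h, 1h, h1 or 1h1.

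By the rules of §2.4, the type, weights and inner orders determine the entry of (5), the chain lengths and the number of extra letters. The only exception is the type ∘(c,c) with c≥2. It is shared by h and by the primes α(hh′) with both lengths even. This proves (a).

We prove (b) by induction on n=|w|. We may then use the following statement.

> **(IH)** Two primes of size at most n with the same signature are equivalent if both are generic. They are also equivalent if both are exceptional and the type is not ∘(c,c) with c≥2. If their suspensions have genus at most 3, then both are generic or both are exceptional.

The last sentence follows from Lemma 6(2) and [KZ]. When computing suspensions, we ignore the extra letters of chains.

## 5. The induction step when both weights are positive

By Lemma 7, we may take w to be a prime q with cl(q) not hyperelliptic. Write q≈q′ for α(q)≡α(q′). This relation preserves signatures.

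If q is exceptional, it is α(hh′), α²(1h), α²(h1) or α²(1h1). By (IH), it suffices to prove two claims.

- If S(q) has genus at least 4, then q≈q′ for some generic q′. This concerns α(hh′) when the lengths sum to at least 7, and the other forms when h has length at least 6.
- α(EG)≈α(GE), with extra letters allowed. This is the only ambiguity left in genus at most 3.

### 5.1 Two auxiliary computations

Let X be a chain of length at least 3, and let A be 1 or E. Consider

W=(x⊖A)·(X⊖(1E)).

Write its second factor as S⊖(z(y⊖U))⊖R, where U is one letter and R is empty or equal to E. Then (4), with m empty, gives a prime W_R≈W.

Write A=A₀⊖a. Apply Rauzy moves to W_R as follows.

1. Rotate the top prefix zxA₀ to xA₀z.
2. Rotate the bottom prefix aA₀z U to U aA₀z.

This gives (B S y U R / U B R y S), where B=x⊖(A₀z)⊖a is a chain of length 3. Rotating the top prefix before U now gives

S⊖y⊖((B⊖U)R).

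For empty R this is a chain, so W_R is exceptional. For R=E its suspension contains cl(PₖGE) with k≥1, so W_R is generic. Thus W is related by ≈ both to an exceptional prime and to a generic prime.

### 5.2 The primes α²(1h) and α²(h1)

Take A=E. The exceptional prime just obtained has type ∘(1,b) with b≥2. By (5), it is α²(1h), where h has three more terms than X and the same number of extra letters.

This covers every h of length at least 6. Reflection handles α²(h1).

### 5.3 The primes α(hh′)

After a reflection, write

q=1⊖((X⊖b⊖c)(Y⊖d⊖f)).

Here X and Y are chains, Y is possibly empty, and X is at least as long as Y. Hide X and Y in the three rows

(f e / c b X), (a X b / f d Y), (c Y d / a e),

with root e. Fusion along f,a,c gives cl(eq). Fusion along d,a and then along b,f gives cl(ev), where

v=(b d c Y a X f / d Y b X c f a).

Hence q≈v.

*Suppose Y=Y₀⊖ξ is nonempty.* Then v is prime. Perform these Rauzy moves:

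1. rotate the bottom prefix dY to Yd;
2. rotate the top suffix Xf to fX;
3. rotate the top prefix bdcY₀ to cY₀bd;
4. rotate the bottom prefix before c so that X comes first.

The result is ((1⊖(Y₀E)⊖1)·E)⊖X. Since the lengths of h and h′ sum to at least 7, X has length at least 2. By Lemma 4, v is generic.

*Suppose Y is empty.* Then v=Eu, where u=(c a X f / X c f a). One Rauzy move turns u into (1E)⊖X.

Following θ shows that u has type ∘(k,k+2) if X has length 2k, and type ∥(k+3,k+1) if X has length 2k+1. Its inner vertices are those of X. These data agree with those of X⊖(1E).

The parities also agree. In the first case the two closures are cl(1XE) and cl(X1E). In the second case the two suspensions are reflections of each other, and Lemma 6 applies.

If X has length at least 3, both primes are generic. Then u≡X⊖(1E) by (IH), and §5.1 applies with A=1.

If X has length 2, then S(u) has genus 2. By (IH), u is equivalent to its top–bottom reflection. Hence q is related by ≈ to its own reflection, which gives α(EG)≈α(GE).

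### 5.4 The primes α²(1h1)

Let M=m⊖z be a chain of length at least 2, and put

q=(a b c x M y d f g / x c a f M b g d y).

This prime has type ∘(1,1). Rotate the top prefix abc to bca, and then the bottom prefix xcafM to fMxca. Then rotate the top prefix before f so that yd comes first. The result has the form E⊖(h′1), whose suspension is hyperelliptic.

By (5), q≡α²(1h1), where h has four more terms than M and the same number of extra letters.

With m hidden, the exchange at x,z,y in cl(eq) is balanced. It gives the prime

q′=(a b c z x m y d f g / z m b g d x c a f y).

Rotate the bottom prefix before a so that g comes first. We obtain

(a b c z x m y d f / d x c z m b a f y)⊖g.

In the closure of the first term, contract the runs cz and yd. This gives cl(E m G), which is not hyperelliptic. So q′ is generic, and the induction step is complete for positive weights.

## 6. The induction step when a weight is zero

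After a reflection and Lemma 7, we have w=1p or w=1p1 with p≠1 prime. The signature determines which case holds. Put s=1 in the first case and s=2 in the second.

Let x be the first letter of w, and put D=cl(1p). Let b be the order of the zero of D at the left end of x. Then p has type ∘(k,b), or type ∥(c,d) with c+d=b.

Write p∼p′ if the corresponding words w are related by equivalences and by balanced exchanges on cl(ew). This preserves the component of D. We must connect all p for which D is non-hyperelliptic of given size, orders and parity. When s=1, the order b is given as well.

### 6.1 Moves

If p=(KzLyM / K′zL′yM′) and d(y)=s, then by (2),

p ∼ p′=(LxKyM / L′xK′yM′).

The new first letter of w is z. Since θ is preserved, the first track of p′ begins with θ(z), as computed before the move. We use five instances.

| | p | p′ |
|---|---|---|
| M1 | S⊖((m⊖z)q)⊖R | (Q₁ x S m y Q₂ R / m Q₁′ x R y Q₂′ S) |
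| M2 | S⊖((z⊖m)y)⊖R | (m x S y R / x R m y S) |
| M3 | S⊖((z⊖m)(y⊖U)) | ((m⊖x)(S⊖y))⊖U |
| M4 | S⊖(a(m⊖z)y)⊖R | (x S a m y R / m x R a y S) |
| M5 | Π_T⊖R | (x y c T d R / T x R c d y) |

In M1, q=(Q₁yQ₂ / Q₁′yQ₂′) is a prime other than 1. The conditions for each move are as follows.

- **M1** is always available for s=1: hide m and take y of offset 0 in q. For s=2 it is available if m is a nonempty path, counted with length 1. It is also available if q is not equivalent to a path, by Step 1 of Lemma 7. Its result is prime.
- **M2 and M3** are available for both values of s when m is a nonempty path. The results are prime when R, respectively U, is nonempty.
- **M4** is available for s=2. Its result is prime if m is nonempty and S, R are not both empty.
- **M5** is available for s=1. Its result is prime if T is nonempty.

**Lemma 9.** *If a prime p has an inner zero of order k, then p∼p′ for a prime p′ of type ∘(k,b).*

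*Proof.* It suffices to make a move with prime result in which z ends at an inner zero of order k. We use induction on |p| and a standard form αʲ(u).

If u=hh′, the zero lies between the two factors. Move the extra letters to h′ and use M1.

Otherwise u is 1q, q1 or 1q1. Apply the induction hypothesis to q, or to q*. We may then assume that the zero lies between q and an adjacent factor 1. By (1), p has forms containing u and forms containing u*.

For u=1q or q1, use M1 on the form containing 1q. This is unavailable only if s=2 and q is a path. In that case use M2, or its top–bottom reflection, on the form containing q1.

For u=1q1 and s=2, use M4 on the form in which the zero is to the right of q.

For u=1q1 and s=1, use (3) and M5. If T has type ∘, then z ends at the unique zero adjacent to q. If T has type ∥(c,d), the adjacent zeros have orders c and d, and z ends at the one of order d. To reach the other, apply (3) and M5 to the top–bottom reflection of p, and reflect back. This replaces T by its top–bottom reflection, which interchanges c and d; the reflected permutation Π_T has the same signature and the same suspension component as Π_T, so the two are equivalent by (IH). ∎

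**Lemma 10.** *Let p=Pᵢ⊖(vq)⊖P₂ₜ, where v is a nonempty path and q is a prime of type ∥(c,d). If v=1 and q is a path, assume i≥1. Then p∼p′ for a prime p′ of type ∥(c+t, b−c−t).*

*Proof.* Use M1 with v=m⊖z. After z, the map θ visits the c letters of the first track of q. It then visits every second letter of P₂ₜ and ends at the last top letter. This gives c+t letters.

If M1 is unavailable, use M2 on Pᵢ₋₁⊖(q1)⊖P₂ₜ₊₁. After z come c−1 letters of q and then t+1 letters of the last path. ∎

**Lemma 11.** *Let q be a prime of type ∥ with no inner zeros and with weights summing to 2c. Suppose that |1q|<n and that q is not equivalent to a chain. Then α(1q)≡α(1q′) for a prime q′ of type ∥(c+1,c−1). The same holds with type ∥(c−1,c+1).*

*Proof.* Here c≥2. Take q′=α²ᶜ⁻³(E1) or, if c≥3, q′=α²ᶜ⁻⁵(EF), with the required extra letters. By Lemma 6(4), the two origamis cl(1q′) have opposite parities. For c=2 there is only one non-hyperelliptic component. Apply (IH), and reflect to get the other type. ∎

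**Opening a chain.** Let p=αʲ(hh′), where h and h′ have lengths i and l. Move the extra letters to h′ and use the reflection of M3. This gives

p ∼ U⊖(PᵢPⱼ₊₁),

where U is a chain of length l−1. We call this *opening* h′. The result has closure cl(PᵢPⱼ₊₁U), and it is generic if l≥3. If j is odd, then p≡Pⱼ⊖(h′h), so M3 also opens h.

**A test for genericity.** Let s=1 and q=y⊖U. Then M1 gives

a⊖(1q)⊖r ∼ (x a y U r / U x r y a),  (6)

where a and r are letters. A Rauzy move turns the right side into (1·(1⊖1²))⊖U. If U=α(U₀) with U₀≠1 prime, its suspension contains cl(1EU₀). In that case the right side of (6) is generic.

In the explicit examples below, one chain carries whatever extra letters are needed. Their parities are computed with Lemma 6(4).

### 6.2 D has one zero

Here p has type ∥(c,d) and no inner zeros. Call p *symmetric* if c=d. Since D is not hyperelliptic, p is not a chain. By (5), every symmetric p is therefore generic. It has the parity of D, so all symmetric p are equivalent.

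Let p=αʲ(u) be a standard form that is not symmetric.

If u=hh′, then j is odd and exactly one chain has odd length. Opening that chain gives a symmetric prime.

Otherwise, after a reflection, p≡1⊖(1q)⊖P₂μ₋₂, where μ=min(c,d). The weights of q sum to b−2μ. If q is not equivalent to a chain, Lemmas 11 and 10 give a prime with first weight

(b/2−μ+1)+(μ−1)=b/2.

If q is a chain, Lemma 10 gives first weight b/2−1. A prime with that weight either has a standard form with u=hh′, or is equivalent to one of

p₋=αᵇ⁻³(1E), p₊=αᵇ⁻³(E1).

It remains to treat these two primes.

- **b≥10.** The primes p₋ and αᵇ⁻⁷(P₅E) are generic and have the same signature. By (IH), we are back in the case u=hh′. Reflection handles p₊.
- **b=8.** Lemma 10 with t=1 takes p₋ to a prime of type ∥(2,6). This prime is not α³(1G), since cl(P₆1E) and cl(G1G) have different parities. Every other standard form of this type leads to a symmetric prime, as shown above. Reflection handles p₊.
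- **b=4 or 6.** The only standard forms with weights differing by at most two, other than p₋ and p₊, are α²(EE), α(EF) and α(FE). These occur for b=6 and have the other parity. So it suffices to show p₋∼p₊. Let S be a chain of length b−3. Then S⊖(E1) is equivalent to one of p₋, p₊. Move M3 with U empty relates it to E(S⊖1), which is equivalent to its own top–bottom reflection. Hence p₋∼p₊.

### 6.3 D has two zeros

Let their orders be b and k, so that k≡b mod 2. By Lemma 9, we may assume that p has type ∘(k,b).

If k<b, the standard form is αʲ(vq) with j even. Here v can be taken to be an odd path, and q has type ∥. Lemma 10 leads to a prime of type ∥. When s=2, we use this observation, reflected if necessary, and then Lemma 9, to arrange k≤b.

If k=b=2, the only standard form is α(EE). If k=b≥3, an exceptional prime α(hh′) becomes generic when we open a chain of length at least 4. The only other exceptional primes have min(k,b)=1.

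For even k and b, the parity of p is that of D, so (IH) finishes the proof.

Let k and b be odd. There are at most two generic classes, distinguished by φ(p). We must connect them to each other and to any remaining exceptional class. The case k=b=1 is hyperelliptic and does not arise.

**(i) {k,b}={1,3} or k=b=3.** In the first case S(p) has genus 2, and there is only one class. In the second it has genus 3, and there is only one generic class.

**(ii) k=b≥5.** Open the second chain of α³(EP₂b₋₄). The two primes are generic. Their closures cl(EP₂b₋₄F) and cl(EGP₂b₋₅) have opposite parities.

**(iii) |k−b|=2 and μ=min(k,b)≥3.** If k<b, open either chain of α(FP₂μ₋₁). If b<k, open the second chain of α²(EP₂μ₋₁).

In each case we relate two primes of type ∘(k,b). Up to the order of the factors, their closures are cl(EEP₂μ₋₁) and cl(EFP₂μ₋₂). These have opposite parities, because μ is odd.

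**(iv) k≤b−4.** Put c=(b−k)/2 and use the form αʲ(vq) above. If q is a chain, apply Lemma 10 with t=0. Otherwise v=1. Make q of type ∥(c−1,c+1) by Lemma 11, and apply Lemma 10 with t=1.

In both cases we reach type ∥(c,b−c) with one inner zero, of odd order k. This signature has no parity. It does not occur in (5), where such a prime would need b=k+2. So (IH) applies.

**(v) b≤k−4.** Here s=1. Let q=G if k−b=4, and let q=α³(1Pₖ₋b₋₄) otherwise. Write q≡y⊖U. The weights of U are odd. Move M1 gives

p=S⊖(1q)⊖r ∼ p′=(x S y U r / U x r y S), where S=P₂b₋₁.

The prime p has type ∘(k,b). Its second track consists of every second letter of S, followed by r. So z lies on its first track, and p′ also has type ∘(k,b).

The two closures are cl(P₂b·1q) and cl(P₂b·UE). The words 1q and UE have the same closure. The first has even weights, and the second has odd weights. Since b is odd, Lemma 6(1) gives φ(p′)≠φ(p).

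If b≥3, all primes of this type are generic, and we are done. If b=1, then p′ is generic by (6), and p is generic for k≥7. For k=5 there is only one generic class, since the suspension has genus 3. Finally, (6) with q=h relates the exceptional prime α²(h1) to a generic one.

### 6.4 D has at least three zeros

If s=2, use Lemma 9 and its left–right reflection to make b the largest order. If a zero of largest order is at the right end of x, first move that end to a third zero.

Among the zeros other than the left end of x, let k be the largest even order. If there is no even order, let k be the largest order. By Lemma 9, we may assume that p has type ∘(k,b).

If all inner orders of p are even, then k and b are even, and φ(p) is the parity of D. So the signature of p is determined in all cases. By (IH), we need only consider the signatures in (5) whose suspension has genus at least 4.

The exceptional primes of type ∘ with inner zeros are the following:

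- weights (1,1), with inner zeros (2j) or (j,j);
- weights {1,j+1}, with one inner zero of order j.

The genus condition is j≥3. Our choice of k leaves only one case: s=1, b=1 and k=j+1, with j≥3 odd.

In this case use Lemma 9 to reach type ∘(j,1). The standard form can be written 1⊖(1q)⊖1. Applying Lemma 9 to q if necessary, give q the type ∘(j+1,j−1).

Write q≡1⊖U with U* reduced. Since U has type ∥ and unequal weights, it is prime. Write U≡α(U₀). The weights of U₀ are j and j−2, so U₀ has a prime factor other than 1.

Now apply (6). The letter z ends at the zero of order j+1, so the result has type ∘(j+1,1). Its suspension contains cl(1EU₀), which is not hyperelliptic. Thus every p is related to the generic class.

This completes the proof of Theorem 8. ∎

## 7. Proof of Theorem 1

Shears preserve components. Conversely, let O and O′ have N squares and lie in one component. By Lemma 2, assume that each has a single row. In genus one both have the diagram of cl(1ᴺ). Otherwise fix the order b of one of the zeros.

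**Suppose there is a regular vertex.** Every vertex appears on both the top and the bottom of the row. Cut the top word at a zero of order b and the bottom word at a regular vertex. The resulting permutation has type ∥(b+1,1), so it is prime by the rules of §2.4.

By Lemma 3, it is equivalent to α(v) with v of type ∘(b,0). Since v ends with a factor 1, the origami cl(1v) is cl(v) with one letter doubled. So cl(v) lies in the component of O.

Doing the same for O′ gives v′ with the same signature. Theorem 8 gives α(v)≡α(v′), so O and O′ are related by shears.

**Suppose there is no regular vertex.** If the component is hyperelliptic, both origamis have the diagram of cl(P_N), by Lemma 4.

Otherwise N≥5. Cut each diagram just before a letter whose left end has order b. We obtain permutations w and w′ of type ∘(0,b) with the same signature. Lemma 7 and §6 connect w to w′ by equivalences and by exchanges on cl(ew).

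An equivalence of permutations gives a sequence of shears of their closures. An exchange on cl(ew) induces an exchange on cl(w), which need not be balanced. It remains to realise such an exchange D₁→D₂ by shears.

Choose a letter f other than the three letters of the exchange, and write Dᵢ=cl(fvᵢ). The exchange preserves θ and both predecessors of f. Hence v₁ and v₂ have the same type, weights and inner orders.

By Lemma 5, D₁ and D₂ lie in one component, and so do cl(v₁) and cl(v₂). Thus v₁ and v₂ also have the same parity, when it is defined.

If cl(v₁) is not hyperelliptic, Theorem 8(b) applies.

If cl(v₁) is hyperelliptic, note that the three letters of the exchange have the same cyclic order on its top and bottom. By Lemma 4, it has a regular vertex. This vertex is not inner, because inner vertices of v₁ are vertices of D₁. So it is an endpoint of the root, and v₁ does not have type ∥(c,c) with c≥2. Theorem 8(a) applies.

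In both cases α(v₁)≡α(v₂). By (1), D₁ and D₂ are related by shears. ∎
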